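\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bC}{\mathbb C}\newcommand{\bA}{\mathbb A}
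\newcommand{\bD}{\boldsymbol\Delta}\newcommand{\bM}{\mathbf M}\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The $F$-different in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a log canonical center of a complex pair. Das and Schwede showed that, modulo $p$, the $F$-different on $W$ is at least the divisorial part of the different. We prove a matching upper bound, with no conjectural input. The difference is $O(1/p)$ times the log discrepancy, uniformly over all divisors on all birational models, and its coefficients on a fixed model are values of finitely many rational functions of $p$. We also extend their conditional equality theorem to birational models of $W$, which answers a question of theirs. We show that the extended statement is equivalent to the conjecture that log canonical pairs have dense $F$-pure type, and we prove it unconditionally for centers of codimension at most three in pairs with standard coefficients.
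\end{abstract}
\maketitle

\section{Introduction}

A log canonical center of a complex pair carries a canonical boundary, defined by log canonical thresholds. After reduction modulo $p$, Frobenius produces a second boundary. Das and Schwede \cite{DS} asked how the second one depends on $p$. We divide their question into three parts.

\begin{question}
Fix the center and let $p$ grow.
\begin{itemize}
\item How far apart can the two boundaries be?
\item Which numbers occur as coefficients of their difference?
\item Where do they agree?
\end{itemize}
\end{question}

The following notation is used throughout. Let $X$ be a normal complex variety and $\Delta$ a $\bQ$-divisor with $r(K_X+\Delta)$ Cartier. Let $W\subset X$ be a log canonical center of positive dimension. Thus $\Delta$ is effective and $(X,\Delta)$ is log canonical near the generic point of $W$, and some prime divisor $E$ over $X$ has log discrepancy $0$ and center $W$. The center need not be normal or minimal. The map $E\to W$ determines a b-divisor $\bD_{W,\Div}$, the \emph{divisorial part of the different}. A \emph{descent model} is a normal variety $W'$, projective and birational over $W$, to which $\bK+\bD_{W,\Div}$ descends as a $\bQ$-Cartier divisor. Smooth descent models exist; see \cite{Amb} and \cite[Section 2]{DS}.

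Spread these data out over a finitely generated subring $A\subset\bC$. We write $s$ for a closed point of $\Spec A$ and $p$ for its residue characteristic. A statement holds for \emph{general} $s$ if it holds for all $s$ in a dense open set. Put
\[
\cP=\{s\mid (X_s,\Delta_s)\text{ is $F$-pure at the generic point of }W_s\}.
\]
These are exactly the points at which the $F$-different $\bD_{W_s,F}$ of \cite{Sch,DS} is defined. For $s\in\cP$ we study
\[
\bM_s=\bD_{W_s,F}-\bD_{W_s,\Div},
\]
where the second term is computed from $E_s$ in characteristic $p$. Its trace on $W'_s$ is denoted $M_s$.

The weak ordinarity conjecture \cite{MS} predicts that, for a smooth projective variety $Z$, Frobenius acts bijectively on $H^{\dim Z}(Z_s,\cO_{Z_s})$ for a dense set of $s$. Here is the result that we improve.

\begin{known}[{\cite[Theorems A and C]{DS}}]
The b-divisor $\bM_s$ is effective. Assume moreover the weak ordinarity conjecture, and assume that $W$ itself is a descent model. Then for every non-generic point $Q\in W$ there are infinitely many characteristics in which $\Delta_{W_s,F}=(\Delta_{W,\Div})_s$ near $Q_s$.
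\end{known}

This gives no upper bound at the remaining primes, or at points which move with $p$. Our main result provides one.

\begin{thmA}
Let $W'$ be a descent model. There are positive integers $N$ and $m$ such that the following hold for general $s\in\cP$.
\begin{itemize}
\item[(a)] The b-divisor $\bK+\bD_{W_s,\Div}$ descends to $W'_s$, and $\Delta_{W'_s,\Div}=(\Delta_{W',\Div})_s$. Hence $\bM_s$ is the pullback of the effective $\bQ$-Cartier divisor $M_s$.
\item[(b)] If $W'$ is smooth, then $(W'_s,\frac{p-1}{N}M_s)$ is log canonical. That is, for every prime divisor $D$ over $W'_s$, with log discrepancy $a(D;W'_s)$,
\[
0\le \coeff_D\bigl(\bD_{W_s,F}-\bD_{W_s,\Div}\bigr)\le \frac{N}{p-1}\,a(D;W'_s).
\]
\item[(c)] If $W'$ is smooth and $e$ is the order of $p$ modulo $r$, then for every such $D$,
\[
\coeff_D\bM_s=\frac{\nu_0+\nu_1p+\dots+\nu_{e-1}p^{e-1}}{m\,(p^e-1)}
\quad\text{with integers }0\le\nu_j\le mN\,a(D;W'_s).
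\]
\end{itemize}
\end{thmA}

One open subset of $\Spec A$ serves for all $D$, including divisors that do not come from characteristic zero. In particular, every coefficient of $M_s$ is at most $N/(p-1)$ and is the value at $p$ of one of finitely many rational functions. The order $1/p$ is optimal (Example \ref{ex:legendre}). The theorem also applies to the canonical bundle formula of \cite[Theorem B]{DS}; see Remark \ref{rem:fibration}.

We next turn to exact equality. In \cite[Question 7.1]{DS} it is asked whether the conditional theorem above holds on an arbitrary descent model. Weak ordinarity implies statement (i) below \cite[Theorem 2.11]{Tak}, so the next result answers this affirmatively. It also identifies the weakest hypothesis under which the conclusion can hold in general.

\begin{thmB}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For every log canonical pair $(Z,\Gamma)$ and closed point $x\in Z$, the pair $(Z_s,\Gamma_s)$ is $F$-pure at $x_s$ for a dense set of $s$.
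\item[(ii)] For every projective klt pair $(Z,\Gamma)$ with $K_Z+\Gamma\sim_\bQ0$, the pair $(Z_s,\Gamma_s)$ is globally $F$-split for a dense set of $s$.
\item[(iii)] For all $X,\Delta,W,E$ as above, every descent model $W'$ and all points $Q_1,\dots,Q_l\in W'$, there is a dense set of $s$ for which $s\in\cP$ and no $Q_{j,s}$ lies in $\Supp M_s$.
\end{itemize}
\end{thmB}

We do not prove these statements in general; (i) is a well-known conjecture \cite[Conjecture 2.4]{Tak}. We do obtain equality unconditionally in two situations. A coefficient is \emph{standard} if it equals $1$ or $1-1/k$ for an integer $k\ge1$.

\begin{thmC}
Let $W'$ be a descent model.
\begin{itemize}
\item[(a)] If $\Delta$ has standard coefficients and $W$ has codimension at most three, then the conclusion of (iii) holds. For standard coefficients this covers all $X$ of dimension at most four.
\item[(b)] There is a local system on a smooth dense open set $W^\circ\subset W'$ with the following property. Let $Q\in W^\circ$, and suppose that restriction to the smooth locus of $\overline{\{Q\}}\cap W^\circ$ does not change the Zariski closure of the monodromy group. Then $Q_s\notin\Supp M_s$ for general $s\in\cP$.
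\end{itemize}
\end{thmC}

By the Lefschetz theorem, (b) applies to the generic point of a general linear section of positive dimension.

To prove Theorem A we identify $M_s$, on an alteration of $W$, with a multiple of the divisor of a Hasse invariant. The cyclic cover used for this comes from \cite{Kaw,Amb}, and the role of the relative Frobenius trace in the canonical bundle formula is explained in \cite{Eji}. The Picard--Fuchs equation controls the order of a Hasse invariant only modulo $p$, so the main task is to exclude factors that are $p$-th powers. We do so using Katz's formula for the $p$-curvature \cite{K72}: it shows that the conjugate filtration on the algebra of flat endomorphisms has a semisimple graded ring.

The closest earlier bounds known to us are Igusa's theorem that the Hasse polynomial has simple roots \cite{Igu} and Ogus's theorem for Calabi--Yau families satisfying Kodaira--Spencer conditions \cite{O01}; see also \cite{BS,GR}. We impose no such condition, and we allow degenerate fibers, boundaries and any index. The action of Frobenius on the factors of a Gauss--Manin connection is a theme of \cite{OV,LSZ}, and differential operators from characteristic zero were applied to $F$-thresholds in \cite{MTW}. The reduction to Calabi--Yau varieties of low dimension in Theorem C(a) follows an idea of Fujino and Takagi \cite{FT}. Positivity of the moduli part is studied in \cite{BFMT} in characteristic zero and in \cite{Ben} in characteristic $p$. Those results concern a divisor class, whereas we need to control one particular member of it.

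\section{Preliminaries}

\begin{convention}
Complex varieties are quasi-projective, and $a(D;Z,\Gamma)$ always denotes a log discrepancy. We enlarge $A$ whenever finitely many new objects have to be spread out. This affects neither statements about general $s$ nor density, since our constructions commute with extensions of finite fields. In particular, we assume that reductions of varieties are geometrically integral, and that $p$ exceeds $r$ and the degrees of the finitely many finite extensions of function fields that occur. We write $F$ for the absolute Frobenius.
\end{convention}

\subsection{Forms and maps}\label{ss:forms}
Let $K$ be a function field over a perfect field and $\omega_K$ its line of forms of top degree. A \emph{prime divisor of $K$} is a prime divisor on some normal model. A nonzero $\alpha\in\omega_K^{\otimes r}$ defines on every normal model the divisor $\Delta_\alpha=-\frac1r\Div\alpha$, with log discrepancies
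\[
a_\alpha(G)=1+\tfrac1r\ord_G\alpha .
\]
If $D$ is a prime divisor of a subfield $L$ and $\ord_G|_L=k\ord_D$ with $k\geq1$, we say that $G$ lies over $D$ and write $k=m(G|D)$. Let $K'/K$ be finite, and of degree less than $p$ if the characteristic is $p$. All ramification is then tame, so for $G'$ over $G$ we have
\begin{equation}\label{eq:tame}
a_\alpha(G')=m(G'|G)\,a_\alpha(G).
\end{equation}

In characteristic $p$, let $q=p^e\equiv1\pmod r$ and let $C$ be the Cartier operator on $\omega_K$. Write $\alpha=g\beta^r$ with $\beta\in\omega_K$, and put
\[
\phi_\alpha(u)=C^e\bigl(u\,g^{(1-q)/r}\beta\bigr)/\beta\qquad(u\in K).
\]
This is independent of $\beta$, and it is the $q^{-1}$-linear map corresponding to $\Delta_\alpha$. It is compatible with finite separable extensions of $K$. Every nonzero $q^{-1}$-linear map $\phi\colon K\to K$ has this form with $r=q-1$, and we then write $a_\phi$ for $a_\alpha$. Iterating $\phi$ does not change $a_\phi$.

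If $a_\alpha(G)<0$, then $\phi_\alpha$ maps the valuation ring $\cO_G$ into its maximal ideal. If $a_\alpha(G)=0$, then $\phi_\alpha$ maps $\cO_G$ onto itself and preserves the maximal ideal. In that case it induces $\phi_{\Res_G\alpha}$ on the residue field, because $C$ commutes with residues.

\subsection{Thresholds}
For a prime divisor $D$ of a subfield $L\subset K$, put
\[
c_\alpha(D)=\inf\{a_\alpha(G)/m(G|D)\mid G\text{ a prime divisor of $K$ over }D\}.
\]

\begin{lemma}\label{lem:threshold}
\begin{itemize}
\item[(a)] In any characteristic, let $H$ be a prime divisor of $K$ which is trivial on $L$ and has $a_\alpha(H)=0$. Then $c_\alpha(D)\le c_{\Res_H\alpha}(D)$.
\item[(b)] In characteristic $p$, if $\phi_\alpha$ restricts to a nonzero map $\phi\colon L\to L$, then $a_\phi(D)\le c_\alpha(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer at $D$.

(a) Let $G'$ be a prime divisor of $K(H)$ over $D$. Choose a normal model of $K$ containing $H$ on which the composite of $\ord_H$ and $\ord_{G'}$ is centered at a point $\xi$ of codimension two, with $\cO_D\subset\cO_\xi$. By resolution for excellent surfaces, we may assume that $\cO_\xi$ is regular and that $\Supp\Delta_\alpha\cup\Supp\Div t$ has simple normal crossings at $\xi$. One branch is $H$. Since $t$ vanishes at $\xi$ but not along $H$, there is a second branch $G$, and it lies over $D$. Transversality gives $a_\alpha(G)=a_{\Res_H\alpha}(G')$ and $m(G|D)=m(G'|D)$.

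(b) This is the inequality of \cite{DS}. Premultiplying both maps by $t^{(q-1)a_\phi(D)}$, we may assume that $a_\phi(D)=0$. Then $1\in\phi(\cO_D)\subset\phi_\alpha(\cO_G)$ for every $G$ over $D$, so $a_\alpha(G)\ge0$.
\end{proof}

\subsection{The two differents}\label{ss:differents}
Choose an open set $U\subset X$ meeting $W$ on which $\Delta$ is effective, the pair is log canonical, and $\cO_X(r(K_X+\Delta))$ has a generator $\alpha$. Then $\Delta=\Delta_\alpha$ on $U$. Put $\alpha_E=\Res_E\alpha$.

After reduction, $\phi_\alpha$ preserves the local ring of $X_s$ at the generic point of $W_s$. It also preserves the maximal ideal, which is the contraction of that of $\cO_{E_s}$. The induced map $\phi_W$ on $K(W_s)$ is the restriction of $\phi_{\alpha_E}$, and $s\in\cP$ if and only if $\phi_W\ne0$.

Fix a descent model $W'$. Regard $\alpha$ as a rational section of the pullback of $\cO_X(r(K_X+\Delta))$ to $W'$, and let $r\Lambda$ be its divisor. The definitions in \cite[Section 2]{DS} then read
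\begin{equation}\label{eq:defs}
\coeff_D\bD_{\Div}=1-c_{\alpha_E}(D)+\ord_D\Lambda,\qquad
\coeff_D\bD_{F}=1-a_{\phi_W}(D)+\ord_D\Lambda .
\end{equation}
The first formula applies both before and after reduction. Put $\Theta=\Delta_{W',\Div}-\Lambda$. Descent to $W'$ means that $K_{W'}+\Theta$ is $\bQ$-Cartier and that
\begin{equation}\label{eq:descent}
c_{\alpha_E}(D)=a(D;W',\Theta)\quad\text{for every prime divisor $D$ over }W'.
\end{equation}

\section{Three examples}

In each example $X=\{g=0\}\subset\bA^{n+1}\times W$, where $W$ is an affine space and $g$ is homogeneous of degree $n+1$ in $x_0,\dots,x_n$. We take $\Delta=0$ and identify $W$ with the vertex locus. By \cite[Lemma 3.1]{DS} the $F$-different is $\frac1{p-1}\Div H_p$, where $H_p$ is the coefficient of $(x_0\cdots x_n)^{p-1}$ in $g^{p-1}$. The divisorial part vanishes wherever the projective fiber is smooth or is a nodal cubic.

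\begin{example}[The order $1/p$ is attained]\label{ex:legendre}
For the Legendre family $g=x_2x_1^2-x_0(x_0-x_2)(x_0-tx_2)$ of \cite[Example 3.2]{DS}, the polynomial $H_p$ has $(p-1)/2$ simple roots \cite{Igu}. So every nonzero coefficient of $M_s$ equals $1/(p-1)$. Now replace $t$ by $t^k-1$. The fiber over $0$ is supersingular when $p\equiv3\pmod4$, and the coefficient of $M_s$ at $0$ is then $k/(p-1)$. Thus $N$ cannot be bounded in terms of $\dim X$ and $r$.
\end{example}

\begin{example}[Equality needs a descent model]
Let $g=ug_0+vg_1$, with $g_0,g_1$ general ternary cubics and $W=\bA^2$. The divisorial part on $W$ is zero. The polynomial $H_p(u,v)$ is homogeneous of degree $p-1$, and it is nonzero because nodal cubics are $F$-split. So the origin lies in the support of the $F$-different for general $s$. Statement (iii) of Theorem B would therefore be false on $W$ itself.
\end{example}

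\begin{example}[Equality is an arithmetic condition]
Let $g=(1-t)x_0\cdots x_n+tg_1$, where $g_1$ defines any smooth hypersurface of degree $n+1$. Since $H_p(0)=1$, the set $\cP$ contains every general $s$, and Theorem A applies to all of them. On the other hand, $M_s$ avoids $t=1$ exactly when the reduction of $\{g_1=0\}$ is $F$-split. So even for pairs with $\cP$ as large as possible, (iii) contains weak ordinarity for all Calabi--Yau hypersurfaces.
\end{example}

\section{The $F$-different and a Hasse invariant}

\begin{setting}\label{set:main}
There is a projective crepant dlt model of $(U,\Delta)$ on which $E$ is a divisor \cite[1.34 and 1.38]{Kol}. Among its log canonical centers which lie in $E$ and dominate $W$, choose a minimal one, $S$. By \cite[4.16 and 4.19]{Kol}, $S$ is normal and is generically a stratum of a simple normal crossing boundary. Successive residues of $\alpha_E$ give a form $\alpha_S$, and $\Delta_{\alpha_S}$ is effective on $S$ and klt over the generic point of $W$. Put $d=\dim S-\dim W$, so that $d\le\operatorname{codim}W-1$.

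Write $\alpha_S=g\beta^r$, and put $K_1=K(S)(g^{1/r})$ and $\sigma=g^{1/r}\beta$. Apply semistable reduction \cite{ALT} to $K_1$ over the algebraic closure of $K(W)$ in $K_1$. We obtain a morphism $f\colon Y\to B$ of smooth projective varieties, with connected fibers of dimension $d$, and a simple normal crossing divisor $\Sigma\subset B$, such that:
\begin{itemize}
\item $K(B)$ is finite over $K(W)$, and $K(Y)=K_1K(B)$;
\item an open set $B'\subset B$ has a proper, generically finite morphism $\tau\colon B'\to W'$;
\item $f$ is smooth outside $\Sigma$, and in \'etale coordinates $t_i$ adapted to $\Sigma$ it is given by $t_i=\prod_{j\in J_i}x_j$ for disjoint nonempty sets $J_i$.
\end{itemize}
For the second condition, start with a base that dominates a projective closure of $W'$.
\end{setting}

Let $\Omega_f^\bullet$ be the relative logarithmic de Rham complex, so that $\Omega^d_f=\omega_{Y/B}$. The sheaves $R^jf_*\Omega^i_f$ and $R^jf_*\Omega_f^\bullet$ are locally free and commute with base change, and the relative Hodge spectral sequence degenerates \cite[Section 2]{Ill}. The same then holds for general $s$. Put $\cF=f_*\omega_{Y/B}$.

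The Galois group $\mu$ of $K(Y)$ over $K(S)K(B)$ is cyclic of order dividing $r$, and it acts on $\sigma$ through a character $\chi$. It acts on $\cF$ by the birational invariance of regular forms. Let $\cL$ be the $\chi$-eigensheaf, a direct summand of $\cF$.

\begin{lemma}
The sheaf $\cL$ is a line bundle, and $\sigma$ is a rational section of $\cL\otimes\omega_B$.
\end{lemma}

\begin{proof}
For a prime divisor $G$ of $K(Y)$ that is trivial on $K(B)$, the integer $a_\sigma(G)$ is positive, by the klt condition and \eqref{eq:tame}. So $\sigma$ is regular on the generic fiber of $f$.

Any other regular $\chi$-eigenform is $u\sigma$ with $u\in K(S)K(B)$. This is the function field of a component of $S\times_W\Spec K(B)$, which is normal and projective. For a prime divisor $G$ on that component, regularity of $u\sigma$ and \eqref{eq:tame} give $\ord_Gu+a_{\alpha_S}(G)>0$. Effectivity gives $a_{\alpha_S}(G)\le1$. Hence $u$ has no poles, and $u\in K(B)$.
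\end{proof}

Let $-\Theta_B$ be the divisor of this rational section. Given a prime divisor $D'$ of $K(B)$, write $\sigma=\lambda\otimes\beta$, where $\lambda$ generates $\cL$ at the center of $D'$ and $\beta\in\omega_{K(B)}$. Then
\begin{equation}\label{eq:beta}
a(D';B,\Theta_B)=a_\beta(D').
\end{equation}

\begin{lemma}\label{lem:easy}
Both in characteristic zero and for general $s$, every prime divisor $D'$ of $K(B)$, lying over a prime divisor $D$ of $K(W)$, satisfies
\[
m(D'|D)\,c_{\alpha_E}(D)\le a(D';B,\Theta_B).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:threshold}(a) and \eqref{eq:tame} give
\[
m(D'|D)\,c_{\alpha_E}(D)\le m(D'|D)\,c_{\alpha_S}(D)\le c_\sigma(D').
\]
Consider $Y\times_B\Spec\cO_{D'}$. Since $\cL$ is a direct summand of $\cF$ and $\cF$ commutes with base change, $\lambda$ is nonzero on some component $G$ of the closed fiber. The family is smooth at the generic point of $G$. Therefore $m(G|D')=1$ and $a_\sigma(G)=a_\beta(D')$. Now use \eqref{eq:beta}.
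\end{proof}

For the rest of this section we work over a general $s$ and omit $s$ from the names of sheaves. The relative Cartier operator is an $\cO_{B_s}$-linear map $\kappa\colon\cF\to F^*\cF$. Its iterates are
\[
\kappa^0=\mathrm{id},\qquad \kappa^e=F^*(\kappa^{e-1})\circ\kappa\colon\cF\longrightarrow F^{e*}\cF .
\]
They commute with $\mu$. If $q=p^e\equiv1\pmod r$, then $F^{e*}\cL$ is the $\chi$-eigensheaf of $F^{e*}\cF$. So $\kappa^e$ restricts to a section
\[
h\in\Hom(\cL,F^{e*}\cL)=H^0(B_s,\cL^{q-1}),
\]
which we call the \emph{Hasse invariant}.

\begin{proposition}\label{prop:hasse}
We have $s\in\cP$ if and only if $h\ne0$. In that case, for every prime divisor $D'$ of $K(B_s)$ over a prime divisor $D$ of $K(W_s)$,
\[
m(D'|D)\,a_{\phi_W}(D)=a(D';B_s,\Theta_{B,s})-\frac{\ord_{D'}h}{q-1}.
\]
\end{proposition}

\begin{proof}
Write $\sigma=\lambda\otimes\beta$ as above, and $\kappa^e(\lambda)=h_\lambda F^{e*}\lambda$. The trace of Frobenius on $Y_s$ is the relative trace followed by the trace on the base. Hence $C^e(\lambda\otimes u\beta)=\lambda\otimes C^e(uh_\lambda\beta)$ for $u\in K(B_s)$. So $\phi_\sigma$ restricts on $K(B_s)$ to
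\[
\phi_B(u)=C^e(uh_\lambda\beta)/\beta .
\]
By \S\ref{ss:forms}, $\phi_\sigma$ extends $\phi_{\alpha_S}$, which extends $\phi_W$. Thus $\phi_B$ extends $\phi_W$. Separability gives $K(B_s)=K(B_s)^qK(W_s)$, so the extension is unique, and it is nonzero exactly when $\phi_W$ is. The formula follows from \eqref{eq:tame} and \eqref{eq:beta}.
\end{proof}

\section{The order of vanishing of the Hasse invariant}

\subsection{Hodge theory in characteristic zero}
Put $\cH=R^df_*\Omega_f^\bullet$. Its Gauss--Manin connection $\nabla$ has logarithmic poles along $\Sigma$ with nilpotent residues. So $\cH$ is the canonical extension of a polarizable variation of Hodge structure on $B\setminus\Sigma$. Its graded bundle for the Hodge filtration is
\[
\cE=\bigoplus_j\cE^j,\qquad\cE^j=R^{d-j}f_*\Omega^j_f,\qquad \cE^d=\cF,
\]
with Higgs field $\theta\colon\cE^j\to\cE^{j-1}\otimes\Omega^1_B(\log\Sigma)$. We need two standard facts.

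First, by Deligne's semisimplicity theorem \cite[Proposition 1.13]{Del},
\begin{equation}\label{eq:decomp}
\cH=\bigoplus_iT_i\otimes V_i ,
\end{equation}
compatibly with $\nabla$ and the Hodge filtration. Here the $T_i$ are canonical extensions of complex variations of Hodge structure whose local systems are irreducible and pairwise non-isomorphic, and the $V_i$ are graded vector spaces. Shift the gradings so that the top nonzero Hodge bundle $\cF_i$ of $T_i$ has degree $d$. Then $V_i$ lies in degrees $\le0$, and $\cF=\bigoplus_i\cF_i\otimes V_i^0$. The algebra of flat endomorphisms of $\cH$ is the graded algebra
\[
R=\prod_i\End(V_i).
\]

Second, the Hodge spectral sequence of the logarithmic de Rham complex of such a canonical extension degenerates at $E_1$; see \cite[2.14 and 3.11]{Sai}, and \cite{Zuc} for curves. Applied to the endomorphism bundle of $\cH$ in cohomological degree zero, this says that the natural map
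\begin{equation}\label{eq:higgs}
R\longrightarrow\End(\cE,\theta)
\end{equation}
is an isomorphism of graded algebras.

We reduce \eqref{eq:decomp} and put $R_s=\prod_i\End(V_{i,s})$. The right side of \eqref{eq:higgs} is the kernel of a map between spaces of global sections on a projective variety. So \eqref{eq:higgs} remains an isomorphism for general $s$.

\begin{definition}
Before or after reduction, a subbundle $\cG\subset\cF$ is \emph{special} if $\cG=\bigoplus_i\cF_i\otimes U_i$ for subspaces $U_i\subset V_i^0$. We then put $\langle\cG\rangle=\bigoplus_iT_i\otimes U_i\subset\cH$.
\end{definition}

\begin{lemma}\label{lem:special}
The line bundle $\cL$ is special.
\end{lemma}

\begin{proof}
The graph of an element of $\mu$ is a correspondence on the generic fiber of $f$. It induces a flat endomorphism preserving the Hodge filtration, which agrees with the given action on $\cF$. So the projector of $\cF$ onto $\cL$ is induced by an element $b\in R$ preserving every $V_i^0$. Hence $\cL=\bigoplus_i\cF_i\otimes b(V_i^0)$.
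\end{proof}

\begin{lemma}\label{lem:generate}
There is an integer $N\geq1$ with the following property, both in characteristic zero and for general $s$. Locally on $B$, every section of $T_i$ is an $\cO_B$-linear combination of elements
\[
\nabla_{\xi_1}\cdots\nabla_{\xi_l}v\in T_i(*\Sigma),\qquad 0\le l\le N,
\]
where the $\xi_j$ are regular vector fields and $v$ is a section of $\cF_i$.
\end{lemma}

\begin{proof}
In characteristic zero, let $\mathcal M\subset T_i(*\Sigma)$ be the $\mathcal D_B$-submodule generated by $\cF_i$. By irreducibility it equals $T_i$ outside $\Sigma$. So locally $\mathcal M\supset t^kT_i$ for some monomial $t^k=\prod t_j^{k_j}$ in the equations of the components of $\Sigma$. Suppose that $k_j>0$. For $w\in T_i$ we have
\[
\nabla_{\partial_j}(t^kw)=t_j^{-1}t^k\,(k_j+\nabla_{t_j\partial_j})w .
\]
The residue is nilpotent, so $k_j+\nabla_{t_j\partial_j}$ is bijective on $T_i/t_jT_i$. Therefore $\mathcal M\supset t_j^{-1}t^kT_i$, and by induction $\mathcal M\supset T_i$.

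Now express generators of the $T_i$ on a finite affine cover in the required form. Let $N$ bound the orders that occur, and spread out these finitely many identities.
\end{proof}

\subsection{The conjugate filtration}
Fix a general $s$, again omitted from the names of sheaves. By the logarithmic Cartier isomorphism \cite[Section 1]{Ill}, the conjugate spectral sequence has the form
\[
E_2^{a,b}=F^*R^af_*\Omega^b_f\Longrightarrow R^{a+b}f_*\Omega_f^\bullet .
\]
It degenerates at the generic point by a count of ranks, and hence everywhere, since its terms are locally free. We obtain a filtration
\[
0=\cN_{-1}\subset\cN_0\subset\dots\subset\cN_d=\cH,\qquad\cN_j/\cN_{j-1}\cong F^*\cE^j .
\]
Let $\gamma\colon\cH\twoheadrightarrow F^*\cF$ be the map to the last quotient. Its restriction to $\cF$ is $\kappa$.

We use two theorems of Katz. Both are identities that can be checked outside $\Sigma$. The filtration is horizontal, and $\nabla$ induces the canonical connection on $F^*\cE^j$ \cite[Section 7]{K70}. The $p$-curvature therefore lowers the filtration by one, and its associated graded map is $F^*\theta$, up to a sign depending on $j$ \cite[Theorem 3.2]{K72}. We absorb the signs into the isomorphisms $\cN_j/\cN_{j-1}\cong F^*\cE^j$ for $j<d$.

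\begin{proposition}\label{prop:key}
For every special subbundle $\cG\subset\cF$ on $B_s$ there is a special subbundle $\cG'\subset\cF$ such that
\[
\gamma(\langle\cG\rangle)=F^*\cG'.
\]
\end{proposition}

\begin{proof}
Filter $R_s$ by declaring that $b\in\cN_jR_s$ if $b\cN_l\subset\cN_{l+j}$ for all $l$. Such an element induces a horizontal endomorphism of degree $j$ of $F^*\cE$. By Cartier descent this is $F^*\bar b$, for a unique endomorphism $\bar b$ of $\cE$ of degree $j$. Since $b$ is horizontal, it commutes with the $p$-curvature. Hence $\bar b$ commutes with $\theta$. We obtain an injective homomorphism of graded rings
\[
\gr^{\cN}R_s\longrightarrow\End(\cE,\theta)=R_s .
\]
The two sides are finite sets of the same cardinality, so this is an isomorphism.

Write $\cG=\bigoplus\cF_i\otimes U_i$, and consider the right ideal $J=\prod\Hom(V_{i,s},U_i)$ of $R_s$. Then $J\cH=\langle\cG\rangle$. The isomorphism above identifies $\gr^\cN J$ with a graded right ideal of $R_s$. Such an ideal is $\prod\Hom(V_{i,s},U_i')$ for graded subspaces $U'_i\subset V_{i,s}$. Let $\bar\epsilon\in R_s$ be a projector of degree zero onto $\bigoplus U'_i$, and lift it to $\epsilon\in J\cap\cN_0R_s$.

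Left multiplication by $\bar\epsilon$ is the identity on $\gr^\cN J$. Hence $\epsilon J=J$, and so $\epsilon\cH=J\cH$. Since $\epsilon$ preserves the filtration, $\gamma\circ\epsilon=F^*\bar\epsilon\circ\gamma$. The map $\gamma$ is surjective, and therefore
\[
\gamma(\langle\cG\rangle)=\gamma(\epsilon\cH)=F^*(\bar\epsilon\cF).
\]
The subbundle $\bar\epsilon\cF=\bigoplus\cF_i\otimes(U'_i)^0$ is special.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{thm:digits}
Let $N$ be as in Lemma \ref{lem:generate}. For general $s\in\cP$ and every prime divisor $D'$ of $K(B_s)$,
\[
\ord_{D'}h=\nu_0+\nu_1p+\dots+\nu_{e-1}p^{e-1}\quad\text{with integers }0\le\nu_j\le N\,a(D';B_s).
\]
\end{theorem}

\begin{proof}
Put $a=a(D';B_s)$ and work near the center of $D'$. The map
\[
\Omega^1_{B_s}\otimes\cO_{D'}\longrightarrow\Omega^1_{\cO_{D'}}(\log D')
\]
has determinant of order $a$. So if $t$ is a uniformizer at $D'$, then $t^a\,dg/g$ lies in its image for every $g\in K(B_s)^\times$. It follows that every regular vector field $\xi$ satisfies
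\begin{equation}\label{eq:derivative}
\ord_{D'}(\xi g)\ge\ord_{D'}g-a .
\end{equation}

For a special $\cG$ and $k\ge0$, let $o_k(\cG)$ be the least order along $D'$ of a matrix entry of $\kappa^k|_\cG$ in local frames. Suppose that $k\ge1$ and $\kappa^k|_\cG\ne0$, and let $\cG'$ be as in Proposition \ref{prop:key}. We claim that $\kappa^{k-1}|_{\cG'}\neq0$ and
\begin{equation}\label{eq:recursion}
p\,o_{k-1}(\cG')\le o_k(\cG)\le p\,o_{k-1}(\cG')+Na .
\end{equation}
Consider the map
\[
\Psi=F^*(\kappa^{k-1})\circ\gamma\colon\langle\cG\rangle\longrightarrow F^{k*}\cF .
\]
Since $\gamma$ maps $\langle\cG\rangle$ onto $F^*\cG'$, the least order of an entry of $\Psi$ is exactly $p\,o_{k-1}(\cG')$. The restriction of $\Psi$ to $\cG$ is $\kappa^k$. This proves the nonvanishing and the first inequality.

The map $\Psi$ is horizontal. In a frame of the target pulled back by Frobenius, we therefore have
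\[
\Psi(\nabla_{\xi_1}\cdots\nabla_{\xi_l}v)=\xi_1\cdots\xi_l\,\kappa^k(v)\qquad(v\in\cG).
\]
By Lemma \ref{lem:generate} and \eqref{eq:derivative}, every entry of $\Psi$ has order at least $o_k(\cG)-Na$. This is the second inequality.

By Lemma \ref{lem:special} and Proposition \ref{prop:hasse}, we may apply \eqref{eq:recursion} $e$ times, starting from $o_e(\cL)=\ord_{D'}h$. The process ends with $o_0$ of a nonzero subbundle, which is $0$.
\end{proof}

\section{The $F$-different as $p$ grows}

We first use the estimate to identify $\Theta_B$ in characteristic zero.

\begin{lemma}\label{lem:crepant}
If $\cP$ is dense, then $(B',\Theta_B)$ is the crepant pullback of $(W',\Theta)$.
\end{lemma}

\begin{proof}
Let $D'$ be a prime divisor on $B'$, lying over a prime divisor $D$ of $K(W)$. By \eqref{eq:descent} and Lemma \ref{lem:easy}, it suffices to show that $m(D'|D)\,c_{\alpha_E}(D)\ge a(D';B,\Theta_B)$.

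Fix a prime divisor $G$ of $K(E)$ over $D$, and spread out $D$, $D'$ and $G$. Their log discrepancies and ramification indices are unchanged for general $s$. For general $s\in\cP$, Lemma \ref{lem:threshold}(b), Proposition \ref{prop:hasse} and Theorem \ref{thm:digits} give
\[
m(D'|D)\,\frac{a_{\alpha_E}(G)}{m(G|D)}\ \ge\ m(D'|D)\,a_{\phi_W}(D_s)\ \ge\ a(D';B,\Theta_B)-\frac N{p-1}.
\]
Since $\cP$ is dense, we can let $p\to\infty$. Then take the infimum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\cP$ is not dense, it misses a dense open set and there is nothing to prove. So assume that it is dense. Reducing Lemma \ref{lem:crepant} and using tameness, we get, for general $s$,
\begin{equation}\label{eq:crepant}
a(D';B_s,\Theta_{B,s})=m(D'|D)\,a(D;W'_s,\Theta_s)
\end{equation}
for every prime divisor $D$ over $W'_s$ and every $D'$ over $D$.

For (a) we must show that $c_{\alpha_E}(D)=a(D;W'_s,\Theta_s)$ for all such $D$. The inequality $\le$ follows from Lemma \ref{lem:easy} and \eqref{eq:crepant}.

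For the converse, apply weak toroidalization \cite[Theorem 1.1]{ADK} in characteristic zero. It gives a resolution $W''\to W'$, a smooth model $E''$ of $K(E)$, a proper morphism $\rho\colon E''\to W''$, and simple normal crossing divisors $\Sigma_W$ and $\Sigma_E$, such that:
\begin{itemize}
\item $\Sigma_E$ contains $\rho^{-1}\Sigma_W$ and $\Supp\Delta_{\alpha_E}$;
\item $\rho^*\Omega^1_{W''}(\log\Sigma_W)$ is a subbundle of $\Omega^1_{E''}(\log\Sigma_E)$.
\end{itemize}
Let $\Theta''$ be the crepant pullback of $\Theta$ to $W''$. We claim that
\begin{equation}\label{eq:toroidal}
\Delta_{\alpha_E}+\rho^*(\Sigma_W-\Theta'')\le\Sigma_E .
\end{equation}
Along horizontal divisors this is log canonicity over the generic point. A vertical prime divisor $G\subset E''$ lies over some prime divisor $D$ of $K(W)$. By \eqref{eq:descent}, its coefficient on the left is at most $1-m(G|D)\,a(D;W'',\Sigma_W)$. This is at most $1$. If $G\not\subset\Sigma_E$, the center of $D$ is not contained in $\Sigma_W$, and the coefficient is at most $0$. The claim follows.

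The two properties above and \eqref{eq:toroidal} persist for general $s$. Let now $G$ be any prime divisor of $K(E_s)$ over a prime divisor $D$ over $W'_s$. At the center of $G$, a generator of $\omega_{E''_s}(\Sigma_{E,s})$ can be written as $\beta\wedge\eta$, where $\beta$ generates $\omega_{W''_s}(\Sigma_{W,s})$ and $\eta$ is a logarithmic form. Let $t$ be a uniformizer at $D$ and put $b=a(D;W''_s,\Sigma_{W,s})$. Then $t^{-b}\beta$ is logarithmic at $D$, so $t^{-b}\beta\wedge\eta$ is logarithmic at $G$. Thus $a(G;E''_s,\Sigma_{E,s})\ge m(G|D)\,b$, even when $G$ is wildly ramified over $D$. With \eqref{eq:toroidal} this gives
\[
a_{\alpha_E}(G)\ge m(G|D)\bigl(b+\ord_D(\Sigma_{W,s}-\Theta''_s)\bigr)=m(G|D)\,a(D;W'_s,\Theta_s).
\]
This proves the converse inequality. By \eqref{eq:defs}, $\bK+\bD_{W_s,F}$ also descends to $W'_s$, so (a) follows.

Combining (a), \eqref{eq:defs}, \eqref{eq:crepant} and Proposition \ref{prop:hasse}, we find
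\begin{equation}\label{eq:Mh}
\coeff_D\bM_s=\frac{\ord_{D'}h}{m(D'|D)(q-1)},\qquad\text{that is,}\qquad \tau_s^*M_s=\frac1{q-1}\Div h\ \text{ on }B'_s.
\end{equation}
Suppose that $W'$ is smooth. A local generator of $\omega_{W'_s}$ pulls back to a regular form on $B'_s$, so \eqref{eq:tame} gives $a(D';B_s)\le m(D'|D)\,a(D;W'_s)$. Put $m=(\deg\tau)!$, which is divisible by every $m(D'|D)$. Then (c) follows from Theorem \ref{thm:digits} on multiplying each $\nu_j$ by $m/m(D'|D)$. Summing the geometric series in (c) gives (b).
\end{proof}

\begin{remark}\label{rem:fibration}
Let $E\to W$ be a projective fibration of normal complex varieties, of positive relative dimension. Suppose that $K_E+\Delta_E$ is $\bQ$-linearly equivalent to the pullback of a $\bQ$-Cartier divisor, and that $\Delta_E$ is effective and log canonical over the generic point. Then $W$ is a log canonical center of the relative cone over $(E,\Delta_E)$. Its $F$-different is the divisor in the canonical bundle formula of Das and Schwede \cite[Corollary 5.6]{DS}. So Theorem A compares that divisor with the discriminant at all general $s$ for which the generic fiber is $F$-split, with no assumption on the other fibers.
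\end{remark}

\section{Where the two differents agree}

\begin{proposition}\label{prop:source}
Let $D$ be a prime divisor over $W'$. There is a projective klt pair $(Z,\Gamma_Z)$, with $K_Z+\Gamma_Z\sim_\bQ0$ and $\dim Z\le\operatorname{codim}W-1$, that has the following property for general $s$. If $(Z_s,\Gamma_{Z,s})$ is globally $F$-split, then $s\in\cP$ and $\coeff_{D_s}\bM_s=0$. If $\Delta$ has standard coefficients, we can arrange that $\Gamma_Z=0$ and $K_Z\sim0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fields.} Put $K'=K(S)$, and let $L'$ be the algebraic closure of $K(W)$ in $K'$. Choose a prime divisor $D'$ of $L'$ over $D$, and put $c=c_{\alpha_S}(D')$. This is a rational number, computed on a log resolution.

If $\Delta$ has standard coefficients, we modify these choices. The different $\Delta_{\alpha_S}$ then has standard coefficients \cite[3.45]{Kol}. The extension $K_1/K(S)$ has ramification index $k$ along a component with coefficient $1-1/k$. So $\Delta_\sigma=0$ on the normalization in $K_1$ of the generic fiber of $S\to W$. We start from $K'=K_1$ instead. We then adjoin to $L'$ and $K'$ a root of a uniformizer of $D'$, so that $c$ becomes an integer, by \eqref{eq:tame}.

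In both cases $L'$ is algebraically closed in $K'$, and $K'$ has a normal projective model over $L'$ on which $\Delta_{\alpha_S}$ is effective and klt. By Lemma \ref{lem:threshold}(a) and \eqref{eq:tame},
\begin{equation}\label{eq:c}
c\ge m(D'|D)\,c_{\alpha_E}(D).
\end{equation}

\emph{Step 2: an effective model.} Let $W_0$ be a smooth affine model of $L'$ on which $D'=\Div t$. We shrink it freely around the generic point of $D'$. Let $\widetilde S\to W_0$ be a projective model of $K'$ whose generic fiber resolves the model of Step 1. We take $\widetilde S$ smooth, with $\Supp\Delta_{\alpha_S}\cup\Supp\Div t$ a simple normal crossing divisor whose vertical components dominate $D'$. The divisor
\[
\Gamma=\Delta_{\alpha_S}+c\Div t
\]
has coefficients at most $1$, with equality along some component $G$ of $\Div t$. For a small rational $\varepsilon>0$, write $\Gamma-\varepsilon\Div t=\Gamma^+-\Gamma^-$ with $\Gamma^\pm$ effective and without common components. Then $(\widetilde S,\Gamma^+)$ is klt, $K_{\widetilde S}+\Gamma^+\sim_\bQ\Gamma^-$, and $G\not\subset\Supp\Gamma^-$.

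On the generic fiber, $\Gamma^-$ is exceptional over the model of Step 1. So $(\widetilde S,\Gamma^+)$ has relative Kodaira dimension zero, and it has a good minimal model over a dense open subset of $W_0$ \cite[Lemma 2.10]{HX}. A klt pair with this last property has a good minimal model $S'$ over all of $W_0$ \cite[Theorem 1.1]{HX}. Only components of $\Gamma^-$ are contracted \cite[Lemma 2.4]{HX}, so $G$ survives.

The transform of $\Gamma^-$ on $S'$ is relatively semiample of Iitaka dimension zero. After shrinking $W_0$, it is therefore vertical and $\bQ$-linearly trivial, and so it is a multiple of $\Div t$. It does not contain $G$, so it is zero. Thus $\Delta_{\alpha_S}+c\Div t$ is effective on $S'$. This pair is crepant to $(\widetilde S,\Gamma)$, hence log canonical. Replacing $S'$ by a dlt modification, we assume that it is dlt.

\emph{Step 3: the pair $(Z,\Gamma_Z)$.} Let $Z_1\subset S'$ be minimal among the log canonical centers with image $D'$. Let $y\in D'$ be a general closed point, and let $t,y_1,\dots,y_{n-1}$ be regular functions on $W_0$ that form coordinates at $y$. Let $Z$ be a component of the fiber of $Z_1\to D'$ over $y$. Then $\dim Z\le d$.

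Multiplying a power of $\alpha_S$ by a monomial in these coordinates, we get a form $\alpha'$ with
\[
\Delta_{\alpha'}=\Delta_{\alpha_S}+c\Div t+\textstyle\sum_i\Div y_i\ \ge0\quad\text{on }S'.
\]
At its generic point, $Z$ is a simple normal crossing stratum of this divisor. Successive residues give a form $\alpha_Z$, and we put $\Gamma_Z=\Delta_{\alpha_Z}$. By adjunction and the minimality of $Z_1$, the pair $(Z,\Gamma_Z)$ is effective and klt. In the standard case we take $\alpha'=\sigma/(t^cy_1\cdots y_{n-1})$. Then $\Gamma_Z$ is integral, hence zero, and $K_Z\sim0$.

\emph{Step 4: reduction.} Take $s$ general and $e$ sufficiently divisible. Since $\Delta_{\alpha'}$ is effective, $\phi_{\alpha'}(1)$ lies in $H^0(S'_s,\cO)=H^0(W_{0,s},\cO)$. By compatibility with residues, its value at $y_s$ is the constant $\phi_{\alpha_Z}(1)$. This constant is nonzero exactly when $(Z_s,\Gamma_{Z,s})$ is globally $F$-split. Assume that it is, so that $\phi_{\alpha'}(1)$ is a unit at $D'_s$.

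On $K(W_{0,s})$, the map $\phi_{\alpha'}$ is the extension of $\phi_W$ premultiplied by $(t^cy_1\cdots y_{n-1})^{q-1}$. Hence $\phi_W\ne0$, and $s\in\cP$. Since this map sends $1$ to a unit at $D'_s$, its log discrepancy there is nonnegative. This says that $m(D'|D)\,a_{\phi_W}(D_s)\ge c$. By \eqref{eq:c}, $a_{\phi_W}(D_s)\ge c_{\alpha_E}(D)$. Theorem A(a) gives $c_{\alpha_E}(D)=c_{\alpha_E}(D_s)$ for general $s\in\cP$. So $\coeff_{D_s}\bM_s\le0$, and equality holds because $\bM_s$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i)$\Rightarrow$(ii). The affine cone over $(Z,\Gamma)$ with respect to an ample line bundle is log canonical \cite[Lemma 3.1]{Kol}. Its reduction is $F$-pure at the vertex if and only if $(Z_s,\Gamma_s)$ is globally $F$-split \cite[Proposition 5.3]{SS}.

(ii)$\Rightarrow$(iii). We may assume that $l\ge1$ and that no $Q_j$ is the generic point. Choose a prime divisor $D_j$ over $W'$ with center $\overline{\{Q_j\}}$, and let $(Z_j,\Gamma_j)$ be the pair given by Proposition \ref{prop:source}. Apply (ii) to the product of these pairs. The constant $\phi(1)$ of the product is the product of the corresponding constants of the factors. So all the factors are globally $F$-split at a dense set of $s$. For general $s$ in this set, $s\in\cP$ and $\ord_{D_{j,s}}M_s=0$ for all $j$. Since $M_s$ is effective and $\bQ$-Cartier, its support contains no $Q_{j,s}$.

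(iii)$\Rightarrow$(i). We may assume that $Z$ is affine of positive dimension. Add to $\Gamma$ a suitable multiple of the sum of many general divisors through $x$, so that the pair stays log canonical near $x$ and has $x$ as a log canonical center. It suffices to treat the enlarged pair. Apply (iii) to its product with $\bA^1$, with $W=\{x\}\times\bA^1$. Then $\cP$ is dense, and $s\in\cP$ means that $(Z_s,\Gamma_s)$ is $F$-pure at $x_s$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) We follow the proof of (ii)$\Rightarrow$(iii). Now each $Z_j$ is klt of dimension at most two, with $\Gamma_j=0$ and $K_{Z_j}\sim0$. Its minimal resolution is crepant, and is a point, an elliptic curve, an abelian surface or a K3 surface. If this resolution has ordinary reduction, the Cartier operator is nonzero on its volume form, and $Z_{j,s}$ is $F$-split.

A variety of one of these types over a number field is ordinary at a set of primes of density one, after a finite extension of the field. This is proved in \cite[Section 2]{O82} for abelian surfaces, which covers squares of elliptic curves, and in \cite{BZ} for K3 surfaces. So the same holds for finitely many such varieties at once. Every dense open subset of $\Spec A$ contains a point whose residue field is a number field. Specializing to that point shows that the $Z_{j,s}$ are simultaneously $F$-split for a dense set of $s$.

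(b) Choose a smooth dense open set $W^\circ$ over which $\tau$ is finite \'etale and whose preimage misses $\Sigma$. Take the local system $\tau_*(\bC\oplus R^df_*\bC)$. Let $Q$ be as in the statement, and let $O\subset B$ be the preimage of the smooth locus of $\overline{\{Q\}}\cap W^\circ$. By hypothesis $O$ is connected, and its monodromy on $R^df_*\bC$ is Zariski dense in that of $B\setminus\Sigma$. So each $T_i|_O$ is irreducible. It is therefore generically spanned by finitely many derivatives of sections of $\cF_i|_O$ along $O$. This persists for general $s$.

Suppose that $\cG$ is special and that $\kappa^k|_\cG$ vanishes on $O_s$ for some $k\geq1$. The horizontal map $\Psi$ from the proof of Theorem \ref{thm:digits} then vanishes on $\langle\cG\rangle|_{O_s}$. By Proposition \ref{prop:key}, $\kappa^{k-1}|_{\cG'}$ vanishes on $O_s$.

Define special subbundles by $\cG_0=\cL$ and $\cG_{j+1}=\cG_j'$. If $h$ vanishes on $O_s$, then $e$ applications of the last paragraph show that $\cG_e=0$. Since $\kappa^e(\cL)\subset F^{e*}\cG_e$, this forces $h=0$. So for general $s\in\cP$ the Hasse invariant does not vanish identically on $O_s$, and \eqref{eq:Mh} gives $Q_s\notin\Supp M_s$.
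\end{proof}

\section{Further questions}

The integer $N$ is read off from the Gauss--Manin connection in Lemma \ref{lem:generate}. The set of excluded primes is not explicit.

\begin{question}
Suppose that a semistable family in characteristic $p$ lifts, with its boundary, to the Witt vectors of length two. Does Theorem \ref{thm:digits} hold with $N$, and the lower bound on $p$, depending only on numerical invariants of the family?
\end{question}

For centers of codimension two, the pair in Proposition \ref{prop:source} has dimension at most one. A positive answer to the next question would therefore remove the hypothesis on coefficients from Theorem C(a) in that case.

\begin{question}
Given finitely many klt pairs $(\mathbb P^1,\Gamma_j)$ with $\deg\Gamma_j=2$, are they simultaneously globally $F$-split for a dense set of $s$?
\end{question}

\end{document}
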